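\documentclass[prl, 12pt]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{times}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BZ}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Quantum Geometric Tensor and the Size of Wannier Functions: A Sharp Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum metric of a crystal bounds the spread of its Wannier functions from below. We show that in two dimensions it also bounds the spread from above, provided that the Chern number vanishes and the quantum weight $K=\frac1{2\pi}\int\tr g\,\dd^2k$ is less than $2$. For a single band with a periodic Bloch projector, we find in closed form the largest value that the optimal spread can take at given $K$. This is a sharp nonlocal inequality between the real and imaginary parts of the quantum geometric tensor. Arbitrary orbital positions add one explicit term. For any number of bands, we construct an orthonormal Wannier basis in which every function obeys the single-band bound. The threshold $K=2$ is optimal for every number of bands, and no positive threshold exists in three dimensions.
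\end{abstract}
\maketitle

\section{Introduction}

Two geometric structures come with every family of quantum states: a metric $g$, which tells how distinguishable neighboring states are~\cite{PV}, and a curvature $F$, which records the phase acquired around a loop~\cite{Berry}. They are the two parts of the Quantum Geometric Tensor (QGT), $Q_{\mu\nu}=g_{\mu\nu}-\frac i2F_{\mu\nu}$. Cheng's introduction to the subject~\cite{Cheng} derives this decomposition and raises the question of an intrinsic relation between the two parts near a critical point. We study that question for the bands of a crystal, where both parts enter a single length, the size of the Wannier functions.

Marzari and Vanderbilt~\cite{MV} split the Wannier spread into the integral of $\tr g$ and a non-negative remainder. For one band, the smallest remainder is the electrostatic energy of $F$ regarded as a charge density~\cite{Blount,GTB,Zhang}. The metric is thus a lower bound on the spread, and the metric is in turn bounded below by the Chern number~\cite{Roy,PT}, by Wilson loops~\cite{YHB} and by many other invariants~\cite{LJY}. In the other direction, the spread can be made finite exactly when the Chern number vanishes~\cite{MPPT}, but that theorem does not say how large it is. Sum rules give upper bounds on the metric part~\cite{Kivelson,OF}, and leave the remainder uncontrolled.

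The closest earlier results belong to geometric analysis. Wente's inequality bounds the potential of a Jacobian by the Dirichlet energy of a map into the plane; its best constants were obtained by Topping~\cite{Topping} and Ge~\cite{Ge}. For curved targets, M\"uller and \v{S}ver\'ak~\cite{MS} and H\'elein~\cite{Helein} proved related estimates under smallness conditions, and frames of higher rank are controlled at small energy~\cite{AS}. For maps from a disc to the sphere, the optimal threshold is the energy $8\pi$ of one full covering~\cite{Schatzle,PlT}, of which the threshold below is the closed-surface counterpart. To our knowledge, neither the optimal dependence on the energy nor the optimal threshold at arbitrary rank has been determined.

Our result is the following. Let an isolated group of bands in two dimensions have zero Chern number and total quantum weight $K<2$, and let $A_c$ be the area of the unit cell. Then the group has an orthonormal Wannier basis in which the variance of every function satisfies
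\begin{align}
\sigma^2\le\frac{A_c}{2\pi}\Big[K+\W(K)+\frac\pi8\rho K^2\Big], \label{eq:main}
\end{align}
where
\begin{align}
\W(K):=\max_{\eta\ge0}\Big[\eta\tanh\frac\eta2-\Big(1-\frac K2\Big)(\cosh\eta-1)\Big]. \label{eq:W}
\end{align}
The number $\rho$ is zero when the Bloch projector is periodic, and otherwise is a shape factor of the lattice, equal to $1$ for the square lattice. For one band with a periodic projector, Eq.~\eqref{eq:main} is best possible at every $K$. After setting up the formalism, we derive the bound for a single band and then for composite bands, each time followed by the examples that show its limits.

\section{Formalism - Spread, Metric and Curvature}

Let $P(k)$ be a smooth family of orthogonal projectors of finite rank $r$ on the Hilbert space of a unit cell, which may be infinite dimensional. For reciprocal lattice vectors $G$ it obeys
\begin{align}
P(k+G)=\tau_GP(k)\tau_G^{-1},\qquad \tau_G=e^{-iG\cdot x}.
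\end{align}
The Brillouin torus $\BZ$ has area $|\BZ|=4\pi^2/A_c$. We speak of the \emph{periodic} case when $\tau_G=1$, as in a tight-binding model whose orbitals share one site, or whenever position is measured by the cell index. We put
\begin{align}
\rho=0\quad\mbox{in the periodic case},\qquad \rho=|\BZ|/G_0^2\quad\mbox{otherwise},
\end{align}
where $G_0$ is the length of the shortest nonzero reciprocal vector.

With any local orthonormal basis $u_1,\dots,u_r$ of the range of $P$, the QGT is
\begin{align}
Q_{\mu\nu}=\sum_n\langle\partial_\mu u_n|(1-P)|\partial_\nu u_n\rangle=g_{\mu\nu}-\frac i2F_{\mu\nu}.
\end{align}
Write $F=F_{12}$. The quantum weight~\cite{OF} and the Chern number are
\begin{align}
K=\frac1{2\pi}\int_\BZ\tr g,\qquad C=\frac1{2\pi}\int_\BZ F\in\mathbb{Z}.
\end{align}
Since $Q$ is a Gram matrix, any two orthogonal unit directions $\parallel$ and $\perp$ satisfy
\begin{align}
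|F|\le2\sqrt{g_\parallel\, g_\perp}\le\tr g. \label{eq:local}
\end{align}
In particular $K\ge|C|$, so $C=0$ is automatic when $K<1$.

When $C=0$, the basis can be chosen smooth on the whole plane with $u_n(k+G)=\tau_Gu_n(k)$. We call such a basis a frame. Each member $u$ of a frame gives a Wannier function $|\BZ|^{-1}\int_\BZ e^{ik\cdot x}u$, and these functions with their lattice translates form an orthonormal basis of the bands. Let $\A=i\langle u|\nabla u\rangle$ be the Berry connection, a periodic vector field with mean $\bar\A$. The Wannier function has $\langle x\rangle=\bar\A$ and $\langle|x|^2\rangle=|\BZ|^{-1}\int_\BZ\|\nabla u\|^2$~\cite{Blount,MV}. Its variance, in units of $A_c/2\pi$, is therefore
\begin{align}
S[u]:=\frac{2\pi\sigma^2}{A_c}=\frac1{2\pi}\int_\BZ\Big(\big\|(1-|u\rangle\langle u|)\nabla u\big\|^2+|\A-\bar\A|^2\Big). \label{eq:spread}
\end{align}

For $r=1$ the first term gives $K$. For the second, decompose $\A=\bar\A+\nabla\alpha+\nabla^\perp\varphi$ with periodic $\alpha,\varphi$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The three pieces are orthogonal. The change $u\to e^{i\alpha}u$ removes $\nabla\alpha$, while $\varphi$ is fixed by the curvature. Thus
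\begin{align}
\min_uS[u]=K+D,\qquad D:=\frac1{2\pi}\int_\BZ|\nabla\varphi|^2,\qquad\nabla^2\varphi=F. \label{eq:D}
\end{align}
Completing the square also gives, for every smooth periodic $f$,
\begin{align}
D\ge\frac1{2\pi}\int_\BZ\big(2\A\cdot\nabla^\perp f-|\nabla f|^2\big). \label{eq:dual}
\end{align}
Here $K$ depends only on the real part of the QGT and $D$ only on its imaginary part.

The local inequality~\eqref{eq:local} cannot relate the two, because a charge of fixed size can have arbitrarily large electrostatic energy. We also need the known isoholonomic inequality~\cite{Montgomery,HS}: a closed curve of rays with quantum length $\ell$ and Berry phase $\theta\in[0,2\pi)$ obeys
\begin{align}
\ell\ge N(\theta):=\sqrt{\theta(2\pi-\theta)}. \label{eq:iso}
\end{align}
We recall a short proof. Parallel transport a unit vector $\psi(s)$ along the curve at constant speed, $0\le s\le1$, so that $\psi(1)=e^{i\theta}\psi(0)$. Expand $\psi=\sum_nc_ne^{i\omega_ns}$ with $\omega_n=\theta+2\pi n$. Under the probabilities $\|c_n\|^2$, the mean of $\omega_n$ is zero because $\langle\psi|\psi'\rangle=0$, and the mean of $\omega_n^2$ is $\ell^2$. Averaging $(\omega_n-\theta)(\omega_n-\theta+2\pi)=4\pi^2n(n+1)\ge0$ gives Eq.~\eqref{eq:iso}.

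Extend $N$ with period $2\pi$. Then $N(\theta_1+\theta_2)\le N(\theta_1)+N(\theta_2)$. For $\theta_1,\theta_2\in[0,2\pi]$ with sum at most $2\pi$, this follows from concavity and $N(0)=0$; the other case follows by replacing each $\theta_i$ with $2\pi-\theta_i$. Hence Eq.~\eqref{eq:iso} also holds for a finite union of loops, with $\ell$ the total length and $\theta$ the total phase.

\section{Case One -- A Single Band}

Let $r=1$, $C=0$ and $K<2$. We may assume that $\varphi$ is not constant, since otherwise $D=0$. We cut the Brillouin zone along the equipotentials of $\varphi$ and apply an isoperimetric inequality on each, as Topping did for flat targets~\cite{Topping}. To reach the sharp result we must also account for the metric \emph{across} the equipotentials.

\emph{Equipotentials.} By Sard's theorem, for almost every $t$ between $\min\varphi$ and $\max\varphi$ the set $\Gamma_t=\{\varphi=t\}$ is a finite union of smooth closed curves on which $\nabla\varphi\ne0$. Orient it as the boundary of $\{\varphi<t\}$. For such $t$, the theorems of Gauss and Stokes give three expressions for the enclosed flux:
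\begin{align}
y(t):=\frac1{2\pi}\int_{\{\varphi<t\}}F=\frac1{2\pi}\oint_{\Gamma_t}|\nabla\varphi|\,\dd l=\frac1{2\pi}\oint_{\Gamma_t}\A\cdot\dd k. \label{eq:flux}
\end{align}
The first expression defines $y$ for all $t$. Now $F=\nabla^2\varphi$ vanishes almost everywhere on the set where $\nabla\varphi=0$. The coarea formula therefore shows that $y$ is absolutely continuous, with
\begin{align}
y'(t)=\frac1{2\pi}\oint_{\Gamma_t}\frac{F\,\dd l}{|\nabla\varphi|},\qquad D=\int y\,\dd t .
\end{align}
By Eq.~\eqref{eq:flux} we have $y>0$ at almost every level, and $y$ vanishes at both ends of the range of $\varphi$.

Let $g_\parallel$ and $g_\perp$ be the components of the metric along and across $\Gamma_t$, and define
\begin{align}
a(t)=\frac1{2\pi}\oint_{\Gamma_t}\frac{g_\parallel\,\dd l}{|\nabla\varphi|},\qquad b(t)=\frac1{2\pi}\oint_{\Gamma_t}\frac{g_\perp\,\dd l}{|\nabla\varphi|}.
\end{align}
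The coarea formula, Eq.~\eqref{eq:local} and the Cauchy-Schwarz inequality give
\begin{align}
\int(a+b)\,\dd t\le K,\qquad|y'|\le2\sqrt{ab}\le a+b. \label{eq:ab}
\end{align}
Let $m=\max y$. Since $y$ rises from $0$ to $m$ and returns, $2m\le\int|y'|\,\dd t\le K$. So
\begin{align}
0<m\le K/2<1. \label{eq:m}
\end{align}
This is the role of the threshold: below it, no equipotential encloses a full flux quantum.

\emph{Closed levels.} Call a level \emph{closed} if we are in the periodic case, or if all components of $\Gamma_t$ are contractible in $\BZ$. Call it \emph{open} otherwise, and split $D=D_{\rm cl}+D_{\rm op}$ accordingly. On a closed level, the state $u$ runs through a closed loop along each component, and the total Berry phase is $2\pi y$. Equation~\eqref{eq:iso} and the Cauchy-Schwarz inequality give
\begin{align}
4\pi^2y(1-y)\le\Big(\oint_{\Gamma_t}\sqrt{g_\parallel}\,\dd l\Big)^2\le(2\pi a)(2\pi y),\qquad\mbox{so}\qquad a\ge1-y. \label{eq:a}
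\end{align}

We combine Eqs.~\eqref{eq:ab} and~\eqref{eq:a} using a weight adapted to $m$. Put
\begin{align}
\lambda=\frac{1-m}m,\qquad v(y)=\sqrt{\frac{1-y/m}{1-y}}\in[0,1]\qquad(0\le y\le m),
\end{align}
so that $\lambda y=(1-v^2)(1-y)$. On a closed level this is at most $(1-v^2)a$, and hence
\begin{align}
a+b-\lambda y\ge v^2a+b\ge2v\sqrt{ab}\ge v(y)|y'|.
\end{align}
On an open level we still have $a+b\ge v(y)|y'|$. Integrating over all levels,
\begin{align}
K-\lambda D_{\rm cl}\ge\int v(y)|y'|\,\dd t\ge2\int_0^mv(y)\,\dd y .
\end{align}
To evaluate the last integral, write $m=\tanh^2(\eta/2)$. The substitution $\xi=\sqrt m\,v$, for which $y=1-(1-m)/(1-\xi^2)$, and an integration by parts give
\begin{align}
\int_0^mv\,\dd y=\frac1{\sqrt m}\int_0^{\sqrt m}\Big(1-\frac{1-m}{1-\xi^2}\Big)\dd\xi=1-\frac\eta{\sinh\eta}.
\end{align}
Since $1/\lambda=\frac12(\cosh\eta-1)$, we obtain
\begin{align}
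D_{\rm cl}\le\eta\tanh\frac\eta2-\Big(1-\frac K2\Big)(\cosh\eta-1)\le\W(K).
\end{align}

\emph{Open levels.} These occur only in the non-periodic case. The set $\Gamma_t$ is a boundary, so the homology classes of its components add up to zero. An open level thus has at least two non-contractible components, and its Euclidean length is at least $2G_0$. By the Cauchy-Schwarz inequality,
\begin{align}
4G_0^2\le2\pi y\,\nu(t),\qquad\nu(t):=\oint_{\Gamma_t}\frac{\dd l}{|\nabla\varphi|},\qquad\int\nu\,\dd t\le|\BZ| .
\end{align}
Therefore $y\le m^2/y\le\pi m^2\nu/(2G_0^2)$ on open levels. Integrating and using Eq.~\eqref{eq:m} gives $D_{\rm op}\le\frac\pi2\rho m^2\le\frac\pi8\rho K^2$.

Adding the two contributions, we arrive at the relation between the two parts of the QGT:
\begin{align}
\boxed{\ D\le\W(K)+\frac\pi8\rho K^2\qquad(C=0,\ K<2).\ } \label{eq:single}
\end{align}
Together with Eq.~\eqref{eq:D}, this proves Eq.~\eqref{eq:main} for one band.

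\emph{The function $\W$.} As a maximum of non-decreasing affine functions of $K$, the function $\W$ is convex, non-decreasing and continuous on $[0,2)$. Define
\begin{align}
I(\eta)=\eta\tanh\frac\eta2,\qquad h(\eta)=\frac{I'(\eta)}{\sinh\eta}=\frac{1+\eta/\sinh\eta}{1+\cosh\eta}.
\end{align}
The $\eta$-derivative of the bracket in Eq.~\eqref{eq:W} is $(h-1+K/2)\sinh\eta$, and $h$ decreases strictly from $1$ to $0$. So the maximum is unique, and the graph of $\W$ is the curve
\begin{align}
K_\eta=2-2h(\eta),\qquad\W(K_\eta)=I(\eta)-(\cosh\eta-1)h(\eta). \label{eq:param}
\end{align}
Its two ends are
\begin{align}
\W(K)=\frac3{16}K^2+O(K^3)\quad(K\to0),\qquad\W(K)=\ln\frac4{2-K}-1+o(1)\quad(K\to2).
\end{align}
At small $K$ the projective space may be replaced by its tangent plane, and the coefficient $3/16$ is Ge's constant $3/(32\pi)$ for closed surfaces~\cite{Ge} in our units. The rest of the curve reflects the curvature of the space of rays.

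\emph{An example that saturates the bound.} With $c=\sinh(\eta/2)$, consider the two-level state
\begin{align}
\psi(k)\propto\big(1+|k|^2,\ c\,(1-|k|^2+2ik_2)\big)^T,\qquad k\in\mathbb{R}^2, \label{eq:example}
\end{align}
normalized by a positive factor. It is smooth and time-reversal symmetric, $\psi(-k)=\psi(k)^*$. Introduce conformal coordinates by $e^{s+i\vartheta}=(1+\zeta)/(1-\zeta)$, where $\zeta=k_1+ik_2$. Then
\begin{align}
\psi=\big(\sqrt{1-y},\ \sqrt y\,e^{i\vartheta}\big)^T,\qquad y=\frac{c^2}{c^2+\cosh^2s},
\end{align}
and, using $\dd y/\dd s=-2y(1-y)\tanh s$,
\begin{align}
\A=-y\,\dd\vartheta,\qquad g=y(1-y)\big(\tanh^2s\,\dd s^2+\dd\vartheta^2\big).
\end{align}
The connection is divergence-free. The integrals of $\tr g$ and $|\A|^2$ are conformally invariant, so we may compute them in these coordinates. The substitution $\xi=\tanh s$ gives $\int y\,\dd s=I(\eta)$. Applying $c^2\partial/\partial(c^2)$ gives $\int y(1-y)\,\dd s=(\cosh\eta-1)h(\eta)$. Finally $\tanh^2s=1-y/[c^2(1-y)]$. Hence
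\begin{align}
\frac1{2\pi}\int_{\mathbb{R}^2}|\A|^2&=\int y^2\,\dd s=\W(K_\eta),\notag\\
\frac1{2\pi}\int_{\mathbb{R}^2}\tr g&=2\int y(1-y)\,\dd s-\frac1{c^2}\int y^2\,\dd s=2h\cosh\eta-\frac{2\eta}{\sinh\eta}=K_\eta .
\end{align}

We now place this state in a Brillouin zone. At large $|k|$ it differs from a real constant vector $\psi_\infty$ by $O(|k|^{-1})$, and $\nabla\psi=O(|k|^{-2})$. Take a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\psi_R$ be the normalization of $\psi_\infty+\chi(|k|/R)(\psi-\psi_\infty)$. The cutoff changes the weight by $O(R^{-2})$. Shrink the disc $|k|\le2R$ until it fits in $\BZ$, and extend the state by $\psi_\infty$. This gives a periodic, time-reversal symmetric band with $C=0$, and $K\to K_\eta$ as $R\to\infty$.

Any $f\in C_c^\infty(\mathbb{R}^2)$, shrunk in the same way, can be used in Eq.~\eqref{eq:dual} once $R$ is large. The fields $\nabla^\perp f$ are dense among square-integrable divergence-free fields on the plane. Letting $\nabla^\perp f$ approach $\A$ gives $\liminf_{R\to\infty}D\ge\W(K_\eta)$.

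The weight can also be raised by any amount without changing $D$. It suffices to let the state vary through real vectors, evenly in $k$, in the region where it was constant; there $\A$ remains zero. Taking $K_\eta$ to increase to $\min(K,2)$, we conclude that on every lattice
\begin{align}
\sup\big\{D:\ \mbox{periodic band with }C=0\mbox{ and weight }K\big\}=
\begin{cases}\W(K),&0\le K<2,\\ \infty,&K\ge2.\end{cases} \label{eq:sharp}
\end{align}
Two orbitals suffice, even with time-reversal symmetry. Gapped models with finite-range hopping come arbitrarily close to these values of $(K,D)$. Indeed, the Fej\'er means of the Hamiltonian $1-2P(k)$ converge in $C^1$, and $K$ and $D$ are continuous under this convergence.

\emph{The orbital term.} The last term of Eq.~\eqref{eq:single} cannot be dropped either. Take a rectangular zone with sides $L_1\gg L_2$, so that $\rho=L_1/L_2$, and two orbitals a distance $q<2\pi/L_2$ apart along the second axis. Let
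\begin{align}
u=\big(\sqrt{1-y},\ \sqrt y\,e^{-iqk_2}\big)^T,\qquad y=\big(1+e^{-2qs(k_1)}\big)^{-1},
\end{align}
where $s$ is a triangular wave of period $L_1$, mean zero and slope $\pm1$, rounded at its corners. Then $\tr g=q^2y(1-y)(1+s'^2)$, and $\A=(0,qy)$ is divergence-free. As $L_1\to\infty$, each of the two zeros of $s$ contributes $qL_2$ to $\int\tr g$, while $y$ is close to $0$ on half of the zone and close to $1$ on the other half. So $K\to qL_2/\pi$ and $D/\rho\to q^2L_2^2/(8\pi)=\frac\pi8K^2$. The coefficient $\pi/8$ is therefore optimal as well.

\section{Case Two -- Composite Bands}

Let $r$ now be arbitrary, with $C=0$ and $K<2$. The Berry connection is a matrix, and its optimal gauge is no longer given by a Poisson equation. We shall instead split the group into $r$ single bands. An arbitrary splitting can increase the weight without limit, because the metric of each piece includes transitions to the other pieces. A splitting adapted to the complex structure of the Brillouin zone avoids this.

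Put $\partial_\pm=(\partial_1\pm i\partial_2)/\sqrt2$. For a smooth projector $\Pi(k)$ with the same covariance as $P$, and with local orthonormal basis $e_n$, define
\begin{align}
K_\pm(\Pi):=\frac1{2\pi}\int_\BZ\sum_n\|(1-\Pi)\partial_\pm e_n\|^2=\frac{K(\Pi)\pm C(\Pi)}2. \label{eq:Kpm}
\end{align}
The equality holds because the integrand is $\frac12(\tr g\pm F)$. The ranges of $P(k)$ form a rank-$r$ bundle over the torus $\BZ$, which is an elliptic curve with coordinate $k_1+ik_2$. The operator $P\partial_+$ makes this bundle holomorphic, since there is no integrability condition in one complex dimension. The degree of a subbundle is its Chern number.

\emph{Holomorphic subbundles.} Suppose that $\Pi$ projects on a holomorphic subbundle, which means that $P\partial_+$ maps its sections to its sections. Then $(1-\Pi)\partial_+e_n=(1-P)\partial_+e_n$. Completing the $e_n$ to a local basis of the range of $P$, we find
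\begin{align}
C(\Pi)=K_+(\Pi)-K_-(\Pi)\le K_+(\Pi)\le K_+(P)=\frac K2<1. \label{eq:semistable}
\end{align}
This is the usual Chern-Weil estimate for subbundles. As $C(\Pi)$ is an integer, no holomorphic subbundle has positive degree.

Decompose the bundle into a direct sum of indecomposable holomorphic bundles. Their degrees are non-positive and add up to zero, so they all vanish. We now use Atiyah's theorem (Theorem 5 of Ref.~\cite{Atiyah}): \emph{an indecomposable holomorphic bundle of degree zero on an elliptic curve is the tensor product of a line bundle of degree zero with an iterated extension of trivial line bundles.} Applying it to the summands one after another gives a chain of holomorphic subbundles
\begin{align}
0=\Pi_0<\Pi_1<\dots<\Pi_r=P,\qquad\mathrm{rank}\,\Pi_j=j,\qquad C(\Pi_j)=0 .
\end{align}
Each difference $p_j=\Pi_j-\Pi_{j-1}$ is a single band with zero Chern number. It therefore has a smooth global unit section $u_j$, and $u_1,\dots,u_r$ is a frame for $P$.

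\emph{The weight of each piece.} Since $\Pi_j$ is holomorphic, $\partial_+u_j$ has no component along $u_l$ for $l>j$. Thus
\begin{align}
K_+(p_j)=\frac1{2\pi}\int_\BZ\Big(\|(1-P)\partial_+u_j\|^2+\sum_{n<j}|\langle u_n|\partial_+u_j\rangle|^2\Big). \label{eq:piece}
\end{align}
Differentiating $\langle u_n|u_j\rangle=0$ gives $\langle u_n|\partial_+u_j\rangle=-\langle\partial_-u_n|u_j\rangle$. As $u_j$ is orthogonal to the range of $\Pi_{j-1}$, the modulus of this number is at most $\|(1-\Pi_{j-1})\partial_-u_n\|$. So the second term of Eq.~\eqref{eq:piece} contributes at most $K_-(\Pi_{j-1})$. Because $\Pi_{j-1}$ has zero Chern number and is holomorphic,
\begin{align}
K_-(\Pi_{j-1})=K_+(\Pi_{j-1})=\frac1{2\pi}\int_\BZ\sum_{n<j}\|(1-P)\partial_+u_n\|^2 .
\end{align}
It follows that
\begin{align}
K_+(p_j)\le\frac1{2\pi}\int_\BZ\sum_{n\le j}\|(1-P)\partial_+u_n\|^2\le K_+(P).
\end{align}
Both $p_j$ and $P$ have zero Chern number, so Eq.~\eqref{eq:Kpm} turns this into
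\begin{align}
K(p_j)\le K\qquad(j=1,\dots,r). \label{eq:split}
\end{align}
In words, \emph{below the threshold, a trivial group of bands is an orthogonal sum of trivial single bands, none of which has a larger weight than the whole group.}

Now choose the phase of each $u_j$ as in Eq.~\eqref{eq:D}, which keeps the frame orthonormal. Applying Eq.~\eqref{eq:single} to $p_j$, and using the monotonicity of $\W$, we obtain
\begin{align}
\boxed{\ S[u_j]\le K+\W(K)+\frac\pi8\rho K^2\qquad(j=1,\dots,r).\ } \label{eq:multi}
\end{align}
This is Eq.~\eqref{eq:main} in full. It depends neither on $r$ nor on the number of orbitals. The total Marzari-Vanderbilt spread of the maximally localized basis is at most $r$ times the bound~\eqref{eq:main}.

\emph{The threshold is optimal for every $r$.} Add $r-1$ constant bands, on new orbitals, to the example~\eqref{eq:example} placed in the Brillouin zone. This changes neither $g$ nor $F$. For any frame, the connections $\A_n$ of its members satisfy $\mathrm{curl}\sum_n\A_n=F$. The identity holds in the distributional sense for every frame of finite spread, smooth or not. By Eq.~\eqref{eq:spread} and the Cauchy-Schwarz inequality,
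\begin{align}
\sum_nS[u_n]\ge K+\frac1{2\pi r}\int_\BZ\Big|\sum_n(\A_n-\bar\A_n)\Big|^2\ge K+\frac Dr .
\end{align}
By Eq.~\eqref{eq:sharp}, the right side is unbounded as $K\to2$, and at every fixed $K\ge2$.

\emph{A bound from the gap.} As an application, take the lowest $r$ bands of a two-dimensional Hamiltonian $p^2/2m_e+V(x)$ with a bounded real periodic potential, separated from the others by a direct gap of at least $E_g$. Time reversal gives $C=0$. The sum-over-states form of the QGT~\cite{Cheng} and second-order perturbation theory give
\begin{align}
g_{\mu\mu}=\sum_{n\le r<l}\frac{|\langle l|\partial_\mu H|n\rangle|^2}{(E_l-E_n)^2}\le\frac1{2E_g}\Big(\frac{r\hbar^2}{m_e}-\partial_\mu^2\sum_{n\le r}E_n\Big).
\end{align}
The last term integrates to zero over $\BZ$. This is the known bound~\cite{Kivelson,OF}
\begin{align}
K\le K_g:=\frac{2\pi\hbar^2n_e}{m_eE_g},\qquad n_e=\frac r{A_c}.
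\end{align}
Hence, whenever $E_g>\pi\hbar^2n_e/m_e$, Eq.~\eqref{eq:main} holds with $K_g$ in place of $K$. The full Wannier spread is then bounded by the gap, the density and the lattice alone, whatever the potential.

\emph{Three dimensions.} No bound of this kind survives in three dimensions, even for one band. Shrink a state $\psi_R$ of weight less than $2$ into the disc of radius $k_0/2$ centered at $(k_0,0)$ in the half-plane $(k_\perp,k_3)$. Rotate the disc about the $k_3$ axis, and extend the state by $\psi_\infty$. For small $k_0$ this is a topologically trivial periodic band with $\int\tr g\,\dd^3k\le12\pi^2k_0$.

For $f$ supported in the disc, the field $X=(k_0/2k_\perp)\nabla^\perp f$ is divergence-free in three dimensions and compactly supported. It is therefore orthogonal to constants and gradients. In every gauge,
\begin{align}
\int|\A-\bar\A|^2\,\dd^3k\ge\int(2\A\cdot X-|X|^2)\,\dd^3k\ge\pi k_0\int_{\rm disc}\big(2\A\cdot\nabla^\perp f-|\nabla f|^2\big),
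\end{align}
where we used $k_\perp\ge k_0/2$. As before, the right side can be brought arbitrarily close to $2\pi^2k_0\W(K_\eta)$. Choosing first $k_0$ small and then $\eta$ large makes the integrated metric arbitrarily small and the optimal spread arbitrarily large.

\section{Summary}

We have shown that the real part of the Quantum Geometric Tensor controls the electrostatic energy of its imaginary part, and with it the whole Wannier spread of a two-dimensional insulator. For a single band with a periodic projector and $C=0$, the optimal variance lies between $K$ and $K+\W(K)$ in units of $A_c/2\pi$, and the upper end is best possible. For composite bands, a holomorphic splitting gives a basis in which every function obeys the same upper bound. This constrains the approach to a critical point: along any family of trivial insulators with a fixed lattice and a fixed number of bands, the optimal spread can diverge only if $\liminf K\ge2$, which is twice the least weight allowed for a Chern insulator.

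Two quantitative questions remain. For composite bands we have found the exact threshold, but not the best dependence of the total spread on $r$. For general orbital positions, each of the two terms in Eq.~\eqref{eq:single} is optimal in its own regime, but we have not determined the exact maximum on a given lattice.

\end{document}
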